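# Trend and cycle can be told apart unless the trend is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract**

Limit theory for the boosted HP filter uses a normalization that erases the cycle, and second moments are known to leave the cycle unidentified. This paper studies recovery of the cycle in its own units. The trend is an integrated linear process with unknown dynamics, and the cycle is any independent stationary ergodic process with finite variance. Under a standard deconvolution condition, one series identifies the decomposition if and only if the trend shock is not Gaussian. A single filter then attains, asymptotically, the smallest mean squared error available to someone who knows the whole model, and a companion filter does so in real time. We also obtain an optimal stopping rule for boosting and, up to logarithms, the minimax rate for learning the best linear filter.

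## 1 Introduction

After every recession economists ask how much of the lost output will return. The answer depends on how the data are split into a permanent and a transitory part, and the methods in common use give very different splits (Canova, 1998). Behind the long debate over these methods lies a prior question: does the observed series contain enough information to say which split is right?

Write the observations as
$$x_t=f_t+c_t,\qquad t=1,\dots,n, \tag{1}$$
with trend $f_t$ and cycle $c_t$. The filter of Hodrick and Prescott (1997) estimates the cycle by $(I-S_\lambda)x$, where $S_\lambda=(I+\lambda DD')^{-1}$ and $D'$ takes second differences. Hamilton (2018) objects that the dynamics of this estimate are an artifact of the filter. Phillips and Jin (2021) find that it retains part of a stochastic trend. Phillips and Shi (2021) respond with the boosted HP (bHP) filter $(I-S_\lambda)^mx$. Its theory was carried to higher order integration and local unit roots by Mei, Phillips and Shi (2022, hereafter MPS), and to long memory by Biswas, Sabzikar and Phillips (2022).

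For an $I(q)$ trend these consistency results concern the fitted trend divided by $n^{q-1/2}$. On that scale the cycle is invisible, and even $\hat f_t=x_t$ is consistent. What matters to users, and what the simulations of MPS measure, is the unnormalized error $n^{-1}\sum_t(\hat c_t-c_t)^2$.

A theory for this error faces an identification problem. Decompositions that fit the same autocovariances can imply very different cycles (Watson, 1986; Morley, Nelson and Zivot, 2003). Once trend growth is serially correlated, the permanent component can be made arbitrarily smooth (Quah, 1992). The usual remedy is to impose a random walk trend, a parametric cycle, or a frequency band.

We show that these restrictions can be dispensed with. We keep the trend specification of MPS and let the cycle be any independent stationary ergodic process with finite variance. It may be nonlinear, asymmetric, periodic or long range dependent. There are three main findings.

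1. **Identification.** The best linear filter is identified if and only if the trend shock is not Gaussian. The same holds for the entire joint law of trend and cycle, provided the characteristic function of the shock vanishes on no interval (Theorem 1).
2. **Recovery.** Under these conditions one filter, which is told nothing about the model, attains the risk of the true conditional expectation of the cycle. A companion filter attains the real-time bound (Theorem 2). The two-sided guarantee survives local unit roots, polynomial drifts and breaks (Theorem 3). Recovery also gives an optimal stopping rule for bHP (Corollary 2).
3. **Rates.** Under short memory, a closed-form procedure learns the best linear filter with squared error $1/(n\kappa^2)$ up to logarithms, where $\kappa$ is a higher cumulant of the shock. The order $1/(n\kappa^2)$ cannot be improved (Theorem 4).

The source of identification is Lemma 1. A long tapered sum of the differenced data contains the permanent shocks and almost nothing of the cycle. Its dependence on the observations at the center of the window therefore reflects the trend alone. With Gaussian shocks this dependence reveals only the long run variance. With any other shocks it reveals the whole impulse response.

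Identification through non-Gaussianity is an old idea (Reiersøl, 1950), and our use of log characteristic functions follows the tradition of Kagan, Linnik and Rao (1973). Lii and Rosenblatt (1982), Cheng (1992) and Gouriéroux, Monfort and Renne (2020) treat linear systems with as many shocks as observables. The closest results with more shocks than observables restrict the dynamics of every component. Gouriéroux and Jasiak (2023) separate independent AR(1) sources. In panels, Bonhomme and Robin (2010) work with known factor loadings, and Hu, Moffitt and Sasaki (2019) with a unit root plus an ARMA process. Gassiat, Le Corff and Lehéricy (2022) deconvolve unknown noise that has independent blocks. Here the trend filter is infinite dimensional and the cycle has no dynamic model.

Our estimator borrows two ideas from universal denoising. We condition on the realized signal, as Weissman et al. (2005) and Sivaramakrishnan and Weissman (2008) do for known memoryless noise. We also minimize the worst risk over the models compatible with the data, as Gemelos, Sigurjónsson and Weissman (2006) do for an uncertain channel. In our setting identification turns that minimax guarantee into full efficiency.

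Section 2 sets out the model and the basic lemma, Section 3 applies it, and Section 4 concludes. Proofs are in the Appendix.

## 2 Separating the trend from the cycle

Let $\mathbb L$ be the lag operator, $\Delta=1-\mathbb L$, and $q\ge1$ an integer. The trend satisfies
$$\Delta^qf_t=u_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad \sum_j j|a_j|<\infty,\qquad \sum_ja_j=1. \tag{2}$$
The last equality normalizes the usual requirement of a nonzero sum. Invertibility is not assumed, and we put $a_j=0$ for $j<0$. The shocks $\varepsilon_t$ are i.i.d. with law $\nu$, mean $\mu$, finite variance $\sigma^2$ and characteristic function $\phi$. The cycle $(c_t)_{t\in\mathbb Z}$ is strictly stationary and independent of the shocks, with law $Q$, mean zero and finite variance.

We call $\theta=(a,\nu,Q)$ a *structure*. It generates the stationary process
$$y_t=u_t+\Delta^qc_t,\qquad t\in\mathbb Z, \tag{3}$$
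and the sample satisfies $\Delta^qx_t=y_t$ for $q<t\le n$. The initial observations $x_1,\dots,x_q$ may be any random variables. We call them *uninformative* if they are independent of $(\varepsilon,c)$, a standard convention in signal extraction (Bell, 1984).

The following conditions concern the true structure. Competing structures need not satisfy them.

**Assumption 1.** $a_0\neq0$, $\sigma^2>0$, and the cycle is ergodic.

**Assumption 2.** $\phi$ does not vanish identically on any open interval.

The condition $a_0\ne0$ only fixes the dating of the shocks. Assumption 2 holds for all infinitely divisible laws, including the Gaussian and Student laws, and for all laws with exponentially bounded tails.

Define
$$c_t^*=E[c_t\mid y_s,\ s\in\mathbb Z],\qquad R^*=E(c_0-c_0^*)^2,\qquad R^\circ=E\big(c_0-E[c_0\mid y_s,\ s\le0]\big)^2 .$$
Let $c_t^W$ be the linear projection of $c_t$ on $(y_s-\mu)_{s\in\mathbb Z}$, that is, the Wiener filter. Write $\|z\|_n^2=n^{-1}\sum_{t=1}^nz_t^2$.

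A *filter* is any measurable map from $(x_1,\dots,x_n)$ to an estimate $\hat c\in\mathbb R^n$. If the initial observations are uninformative, or the filter uses only $\Delta^qx$, then orthogonality gives
$$E\|\hat c-c\|_n^2=R^*+E\|\hat c-c^*\|_n^2. \tag{4}$$
Thus $R^*$ is a lower bound even for filters designed with knowledge of $\theta$. Likewise $R^\circ$ is a lower bound for *real-time* filters, in which $\hat c_t$ uses only $x_1,\dots,x_t$.

### 2.1 Long Window Effects

For a finitely supported real sequence $w$, let $\langle w,y\rangle=\sum_tw_ty_t$ and $(Aw)_i=\sum_ja_jw_{i+j}$. By independence,
$$\Phi(w):=E\,\mathrm e^{\mathbf i\langle w,y\rangle}=\chi(w)\prod_{i\in\mathbb Z}\phi\big((Aw)_i\big),\qquad \chi(w):=E\,\mathrm e^{\mathbf i\langle w,\Delta^qc\rangle}. \tag{5}$$
The product converges absolutely because $\phi$ is Lipschitz and $Aw\in\ell^1$.

Let $\psi$ be the continuous logarithm of $\phi$ near zero, with $\psi(0)=0$. When $\Phi$ has no zero on the segment from $0$ to $w$, let $\Psi(w)$ be its logarithm continued along that segment from $\Psi(0)=0$. The law of $y$ determines $\Psi$. Finally, let $k^M_t=(1-|t|/M)_+$ be the triangular window.

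**Lemma 1.** *For every structure there is $s_1>0$ such that the following limits hold for $|s|<s_1$ as $M\to\infty$.*

*(a) $M^{-1}\Psi(sk^M)\to2\int_0^1\psi(sz)\,dz$.*

*(b) For every finitely supported $v$ there is $\tau_0>0$, not depending on $s$, such that for $|\tau|<\tau_0$,*
$$\Psi(sk^M+\tau v)-\Psi(sk^M)-\Psi(\tau v)\to\sum_i\Big[\psi\big(s+\tau(Av)_i\big)-\psi(s)-\psi\big(\tau(Av)_i\big)\Big]. \tag{6}$$

The left sides are features of the observed process. The right sides do not involve the cycle.

**Remark 1.** For Gaussian shocks the limit in (6) is $-\sigma^2s\tau\sum_tv_t$, which says nothing about $a$. In general its second derivative at $\tau=0$ is $[\psi''(s)-\psi''(0)]\,\|Av\|_2^2$. Since $\sigma^2\|Av\|_2^2=\operatorname{Var}\langle v,u\rangle$, any variation in $\psi''$ exposes the autocovariances of trend growth.

## 3 Applications

### 3.1 Identification

For a stationary cycle let $c_\infty$ be the $L^2$ limit of its sample means. It is zero for an ergodic cycle.

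**Theorem 1.** *Let $\theta$ satisfy Assumption 1.*

*(a) Suppose $\nu$ is not Gaussian, and let $\tilde\theta$ be any structure that gives $y$ the same law. Then $\tilde\sigma^2=\sigma^2$, and there is $d\ge0$ with $\tilde a_j=a_{j-d}$ for all $j$. The processes $\tilde c-\tilde c_\infty$ and $c$ have the same autocovariances. In particular the Wiener filter is identified.*

*(b) If Assumption 2 also holds in (a), then $\tilde\nu=\nu$ and $\tilde c-\tilde c_\infty$ has law $Q$. Hence $\tilde\theta=\theta$ whenever $\tilde\theta$ satisfies Assumption 1.*

*(c) Suppose $\nu$ is Gaussian. Then another structure satisfying Assumptions 1 and 2 gives $y$ the same law but has different filters $c^W$ and $c^*$. With $x_1=\dots=x_q=0$, no sequence of filters has risk converging to the respective bound $R^*$ under both structures.*

The order $q$ is identified as well, since Step 1 of Algorithm 1 below estimates it consistently.

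Linear dependence of the cycle on the permanent shock can be absorbed into $a$. This gives a nonparametric version of the correlated model of Morley, Nelson and Zivot (2003).

**Corollary 1.** *Let $x_t=f_t+c_t^\dagger$, where $\Delta f_t=\varepsilon_t$ and $c_t^\dagger=\sum_{j\ge0}b_j(\varepsilon_{t-j}-\mu)+c_t$. Suppose that $\sum j|b_j|<\infty$, $b_0\ne-1$, and $c$ is an ergodic cycle independent of $\varepsilon$. If $\nu$ is not Gaussian, then $(b_j)$ and all autocovariances and cross covariances of $(\Delta f,c^\dagger)$ are identified within this model.*

Indeed, $\Delta x_t$ has the form (3) with $a_0=1+b_0$ and $a_j=b_j-b_{j-1}$ for $j\geq 1$. Theorem 1(a) applies with $d=0$, and $b_j=-\sum_{i>j}a_i$.

### 3.2 Unit Root and Higher Order Integrated Processes

Identification does not by itself produce a good filter. Conditional expectations are discontinuous in the underlying law, and ergodic averages can converge arbitrarily slowly. The next algorithm is designed around both difficulties.

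Let $g_1=0,g_2,g_3,\dots$ list all finite rational linear combinations of the functions $\cos\langle w,y\rangle$ and $\sin\langle w,y\rangle$, with $w$ rational and finitely supported. By inserting copies of the zero function we arrange that
$$|g_l|\le l,\qquad |g_l(y)-g_l(y')|\le l\sum_{|j|\le l}|y_j-y'_j| . \tag{7}$$
By uniqueness of Fourier transforms, the expectations of these functions determine any probability law $P$ on $\mathbb R^{\mathbb Z}$, and the functions are dense in $L^2(P)$.

Write $(T^ty)_j=y_{t+j}$. For a structure $\vartheta$ with coefficients $(a_j)$, define its *size* and a risk criterion by
$$|\vartheta|=\sum_jj|a_j|+E_\vartheta\varepsilon_0^2+E_\vartheta c_0^2,\qquad V(g,\vartheta)=E_\vartheta\big[g(y)^2-2c_0\,g(y)\big].$$

**Algorithm 1.** *The universal filter*

**Step 1.** Let $\hat q$ be the smallest $k\ge1$ for which $|\Delta^kx_t|>n^{1/4}$ at no more than $n^{3/4}$ dates. Set $\hat y_t=\Delta^{\hat q}x_t$ for $\hat q<t\le n$, and $\hat y_t=0$ otherwise.

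**Step 2.** Put $K=\lfloor\log n\rfloor$ and $\mathcal H=\{g_l,g_l^2:l\le K\}$. Using order $\hat q$ in (3), call a structure $\vartheta$ *compatible* if
$$\Big|E_\vartheta h(y)-n^{-1}\sum_{t=1}^nh(T^t\hat y)\Big|\le 1/K\qquad\text{for all }h\in\mathcal H .$$
If there is none, return zero. Otherwise let $\hat B$ be the smallest size of a compatible structure, and let $\hat\Theta$ contain the compatible structures of size at most $\hat B+1$.

**Step 3.** Let $\hat g$ be the first minimizer of $\max_{\vartheta\in\hat\Theta}V(g,\vartheta)$ among $g_1,\dots,g_K$. Return $\hat c_t=\hat g(T^t\hat y)$.

**Theorem 2.** *The following statements hold for every $q\ge1$ and every structure that satisfies Assumptions 1 and 2 and has non-Gaussian shocks.*

*(a) Algorithm 1 satisfies*
$$E\|\hat c-c^*\|_n^2\to0\qquad\text{and}\qquad E\|\hat c-c\|_n^2\to R^*.$$

*(b) One real-time filter $\hat c^{\,\circ}$, depending on neither $q$ nor $\theta$, satisfies $E\|\hat c^{\,\circ}-c\|_n^2\to R^\circ$.*

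The theorem uses only second moments and no mixing condition. By Theorem 1(c), the exclusion of Gaussian shocks cannot be removed.

**Example 1.** Let the trend be a random walk with steps 0 and 1 of equal probability, and let $c_t$ be i.i.d. uniform on $(-\frac14,\frac14)$. The Wiener filter has positive risk. Rounding $y_t$ reveals $\Delta c_t$, however, and the whole sequence $\Delta c$ determines $c$. So $R^*=0$, and Algorithm 1 recovers the cycle with vanishing error.

### 3.3 Local Unit Roots, Deterministic Trends and Breaks

Let $\rho_n=\mathrm e^{\xi/n}$ for a fixed $\xi\in\mathbb R$, and consider
$$x_t=f_t+d_{nt}+c_t,\qquad \Delta^qf_t=\mu+\Delta F_t,\qquad F_t=\rho_nF_{t-1}+u_t-\mu,\quad F_0=0, \tag{8}$$
where $d_{nt}$ is deterministic and
$$\sum_{q<t\le n}\min\{|\Delta^qd_{nt}|,1\}=O(\sqrt n). \tag{9}$$
The case $\xi=0$, $d_{nt}=0$ is the model of Section 2. Condition (9) covers $d_{nt}=n^{q-1/2}d(t/n)$ with $d$ piecewise polynomial, which is the scaling in MPS. It also permits $O(\sqrt n)$ level shifts of any size.

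**Theorem 3.** *Let $\theta$ be as in Theorem 2, and let the data follow (8) and (9). Then Algorithm 1, with no modification, satisfies $\limsup_nE\|\hat c-c\|_n^2\le R^*$, where $R^*$ is the bound for the model of Section 2.*

### 3.4 Stopping the Boosted HP Filter

Let $\mathcal M_n$ be any finite set of pairs $(\lambda,m)$, of any cardinality. Select the pair that minimizes
$$\|(I-S_\lambda)^mx-\hat c\|_n,$$
where $\hat c$ is the output of Algorithm 1. Call the resulting bHP cycle $\hat c^{\,\mathrm{bHP}}$.

**Corollary 2.** *Assume the conditions of Theorem 2, with uninformative initial observations. There is a sequence $\delta_n\to0$ such that the bHP cycle $\tilde c$ produced by any data-dependent selection from $\mathcal M_n$ satisfies*
$$\big(E\|\hat c^{\,\mathrm{bHP}}-c\|_n^2\big)^{1/2}\le\big(E\|\tilde c-c\|_n^2\big)^{1/2}+\delta_n .$$

The competitors include information criteria, unit root tests, and rules that use the true structure. The statement concerns the exact finite sample filter, end effects included.

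### 3.5 Rates of Convergence

Algorithm 1 is computationally demanding and comes with no rate. Under short memory the Wiener filter can be learned by a simple formula. Fix $r\ge3$ and let $\kappa$ be the $r$th cumulant of $\nu$. The choice $r=3$ uses skewness and $r=4$ uses kurtosis.

**Assumption 3.** For a constant $C_0$, we have $|a_j|\le C_0\mathrm e^{-j/C_0}$ and $E\varepsilon_0^{2r}\le C_0$. Every joint cumulant of $c$ of order at most $2r$ exists and is bounded in absolute value by $C_0\mathrm e^{-\ell/C_0}$, where $\ell$ is the range of its dates. The spectral density of $y$ is at least $1/C_0$.

**Algorithm 2.** *The feasible Wiener filter of order $q$*

**Step 1.** Put $p=\lceil(\log n)^2\rceil$ and $Z_t=\sum_{|j|\le p}y_{t+j}$. Over the dates $2p+q<t\le n-2p$, compute the sample mean $\bar y$ and the sample covariances $\hat\gamma_y(h)$ of $(y_t,y_{t+h})$ for $|h|\le2p$. For $|h|\le p$, compute the sample joint cumulant $\hat W(h)$ of $(y_t,y_{t+h},Z_t,\dots,Z_t)$, with $r-2$ copies of $Z_t$.

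**Step 2.** For $|h|\le p$, set
$$\hat\gamma_u(h)=\hat W(h)\,\frac{\sum_{|j|\le p}\hat\gamma_y(j)}{\sum_{|j|\le p}\hat W(j)},\qquad \hat\gamma_{cy}(h)=\sum_{j=0}^{p-h}\binom{j+q-1}{q-1}(\hat\gamma_y-\hat\gamma_u)(h+j).$$

**Step 3.** Solve $\sum_{|j|\le p}\hat\gamma_y(h-j)\hat\beta_j=\hat\gamma_{cy}(h)$ for $|h|\le p$. Return $\hat c^W_t=\sum_j\hat\beta_j(y_{t+j}-\bar y)$ at the dates of Step 1. Return zero at other dates, or if an inverse fails to exist.

Giannakis and Delopoulos (1995) used summed cumulants of a linear process to estimate its autocorrelations in Gaussian noise. Here the cycle need not be Gaussian. It drops out because it enters $y_t$ in differences.

**Theorem 4.** *(a) There is $C=C(q,r,C_0)$ such that, uniformly over structures satisfying Assumption 3 and $n\kappa^2\ge(\log n)^C$,*
$$P\Big\{\|\hat c^W-c^W\|_n^2\le\frac{(\log n)^C}{n\kappa^2}\Big\}\to1 .$$

*(b) Let $q=1$ and $x_1=0$. There are $C_0,\kappa_0,\eta>0$, depending only on $r$, with the following property. For all large $n$, every $|\kappa|\le\kappa_0$ and every filter $\tilde c$, some structure with $r$th shock cumulant $\kappa$ satisfies Assumptions 1 and 3 and has*
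$$P\Big\{\|\tilde c-c^W\|_n^2\ge\eta\min\Big(1,\frac1{n\kappa^2}\Big)\Big\}\ge\frac14 .$$

**Remark 2.** Up to logarithms, $|\kappa|\asymp n^{-1/2}$ is the boundary for learning the filter. For a fixed non-Gaussian structure that satisfies Assumption 1, and Assumption 3 for every $r$, neither $q$ nor $r$ need be supplied. One can use $\hat q$ and the first $r\ge3$ with $|\sum_h\hat W(h)|>1/\log n$. By (A.7) below, this selects the first nonzero higher cumulant with probability tending to one.

## 4 Conclusion

Within the model studied here, the indeterminacy of the trend-cycle decomposition is a property of Gaussian trends. For other shocks satisfying Assumption 2, the data determine the decomposition, and ignorance of the model has no asymptotic cost in mean squared error.

The substantive assumptions are that one i.i.d. shock drives the trend linearly and that the cycle is independent of it. Some such definition of the trend is unavoidable, since an unrestricted trend could absorb the cycle. Theorem 4(b) also shows that nearly Gaussian shocks require long samples. This paper contains no simulations or empirical work, and performance at macroeconomic sample sizes remains to be examined.

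## Appendix A: Proofs

The letter $C$ denotes constants that may change from line to line. Besides the ergodic theorems and elementary inequalities, we use three published results.

- **Marcinkiewicz's theorem** (Lukacs, 1970, Chapter 7). If a characteristic function equals the exponential of a polynomial near zero, the law is Gaussian or degenerate.
- **The Kolmogorov–Rogozin inequality** (Petrov, 1995, Chapter 2). Let $\mathcal Q(X;\ell)=\sup_zP(z\le X\le z+\ell)$. For independent $X_i$ and $\ell>0$, we have $\mathcal Q(\sum X_i;\ell)\le C[\sum_i(1-\mathcal Q(X_i;\ell))]^{-1/2}$ with an absolute constant $C$.
- **Exponential weighting** (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). Take $K$ experts, $J$ rounds, and a $[0,1]$-valued loss that is convex in the forecast. The exponentially weighted average, with weights depending only on earlier rounds and learning rate $\sqrt{8(\log K)/J}$, has total loss at most that of the best expert plus $\sqrt{(J/2)\log K}$.

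### A.1 Preparatory Results

For integers $N\ge0$ define the trapezoidal window $k_t^{M,N}=(1-\operatorname{dist}(t,[0,N])/M)_+$, so that $k^{M,0}=k^M$.

**Lemma A.1.** *For every structure, $\sup_NE\langle k^{M,N},\Delta^qc\rangle^2\to0$ as $M\to\infty$. Also, $c_t-c_\infty$ is an $L^2$ limit of finite moving averages of $\Delta^qc$ whose coefficients do not depend on the structure.*

*Proof.* With $z=\Delta^{q-1}c$, summation by parts gives
$$\langle k^{M,N},\Delta z\rangle=\frac1M\sum_{t=N}^{N+M-1}z_t-\frac1M\sum_{t=-M}^{-1}z_t .$$
By the mean ergodic theorem both averages converge in $L^2$ to the same invariant variable. Stationarity makes the convergence uniform in $N$.

For the second claim, the lag polynomial $(1-M^{-1}\sum_{j=0}^{M-1}\mathbb L^j)^q$ is divisible by $\Delta^q$. Its transfer function is bounded by $2^q$, vanishes at frequency zero, and tends to one elsewhere. Applied to $c_t$, it therefore converges in $L^2$ to $c_t-c_\infty$. ∎

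*Proof of Lemma 1.* Choose $s_0>0$ so that $\phi$ has no zero on $[-s_0,s_0]$. Then $\psi$ is Lipschitz there. Put $s_1=s_0/(2\|a\|_1)$, and choose $\tau_0$ with $\tau_0\|Av\|_\infty\le s_0/2$ and $\tau_0E|\langle v,\Delta^qc\rangle|\le1/4$. By Lemma A.1, $s_1E|\langle k^M,\Delta^qc\rangle|\le1/4$ for large $M$.

Every $w=sk^M+\tau v$ with $|s|<s_1$ and $|\tau|<\tau_0$ then has $\|Aw\|_\infty\le s_0$ and $|\chi(w)-1|\le1/2$. By (5) and continuity along segments,
$$\Psi(w)=\sum_i\psi((Aw)_i)+\operatorname{Log}\chi(w), \tag{A.1}$$
where Log is the principal logarithm.

**Part (a).** The last term of (A.1) is bounded. The window $k^M$ has total variation 2, so $\|Ak^M-k^M\|_1\le2\sum_jj|a_j|$. Hence $\Psi(sk^M)=\sum_i\psi(sk_i^M)+O(1)$. Division by $M$ leaves a Riemann sum with the stated limit.

**Part (b).** Lemma A.1 gives $\chi(sk^M+\tau v)\to\chi(\tau v)$ and $\chi(sk^M)\to1$. The terms involving $\chi$ thus cancel in the limit. For each $i$ we have $(Ak^M)_i\to1$, and
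$$\big|\psi\big(s(Ak^M)_i+\tau(Av)_i\big)-\psi\big(s(Ak^M)_i\big)\big|\le C|(Av)_i| .$$
Dominated convergence gives (6). ∎

Give the set of structures the product topology, with the $\ell^1$ norm for $a$ and weak convergence for $\nu$ and $Q$.

**Lemma A.2.** *For each $B$ the set $\{\vartheta:|\vartheta|\le B\}$ is compact. On this set the size is lower semicontinuous, while $E_\vartheta g_l(y)$, $E_\vartheta g_l(y)^2$ and $V(g_l,\vartheta)$ are continuous.*

*Proof.* The bounds $\sum_{j>J}|a_j|\le B/J$ and $|a_0|\le1+B$ give precompactness in $\ell^1$. The second moment bounds give tightness of $\nu$ and $Q$, and uniform integrability of $c_0$. Stationarity, $Ec_0=0$ and $\sum a_j=1$ therefore pass to limits. Lower semicontinuity follows from Fatou's lemma, so the set is closed.

Since $E|\sum_{j>J}a_j\varepsilon_{t-j}|\le B^{3/2}/J$, truncation of (2) shows that the joint law of $(y,c)$ is weakly continuous in $\vartheta$. The remaining claims follow because $g_l$ is bounded and continuous and $c_0$ is uniformly integrable. ∎

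The extrema in Algorithm 1 are consequently attained. They are semicontinuous in their inputs, so the output is measurable.

The next two lemmas assume (8), (9) and Assumption 1. In this model $\Delta^qx_t=y_t+e_{nt}$ with $e_{nt}=(\rho_n-1)F_{t-1}+\Delta^qd_{nt}$. The autocovariances of $u$ are summable, so $EF_t^2\le Cn$ for $t\le n$. Therefore
$$\sum_{q<t\le n}E\min\{|e_{nt}|,1\}=O(\sqrt n). \tag{A.2}$$

**Lemma A.3.** $P(\hat q\ne q)=O(n^{-1/4})$.

*Proof.* By (A.2) and Chebyshev's inequality, the expected number of dates with $|\Delta^qx_t|>n^{1/4}$ is $O(\sqrt n)$. Markov's inequality gives $P(\hat q>q)=O(n^{-1/4})$.

If $\hat q<q$, then $|\Delta^{q-1}x_t|\le2^qn^{1/4}$ at all but $qn^{3/4}$ dates. Put $m=\lfloor n/2\rfloor$ and $G_t=\Delta^{q-1}x_{t+m}-\Delta^{q-1}x_t$. For large $n$, it follows that $|G_t|\le2^{q+1}n^{1/4}$ for at least half the dates in $[q,n-m]$.

Now $G_t$ equals $F_{t+m}-F_t$ plus a variable independent of the shocks. For $0\le j<m$, the coefficient of $\varepsilon_{t+m-j}$ in $G_t$ is $\rho_n^j\sum_{l\le j}a_l\rho_n^{-l}$. Moreover,
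$$\Big|\sum_{l\le j}a_l\rho_n^{-l}-1\Big|\le\sum_{l>j}|a_l|+\frac Cn\sum_ll|a_l| .$$
So for some fixed $j_0$ and all large $n$, the coefficients with $j_0\le j<m$ are at least $\mathrm e^{-|\xi|}/2$.

The shocks are nondegenerate. The Kolmogorov–Rogozin inequality thus gives $\mathcal Q(G_t;\ell)\le Cn^{-1/2}$ for a small fixed $\ell$. Hence $P(|G_t|\le2^{q+1}n^{1/4})\le Cn^{-1/4}$ uniformly in $t$. Markov's inequality, applied to the number of such dates, gives $P(\hat q<q)=O(n^{-1/4})$. ∎

The output of Algorithm 1 is bounded by $K$, and $K^2P(\hat q\neq q)\to0$. For statements in mean square we may therefore replace $\hat q$ by $q$, and we do so from now on.

We next avoid the unknown rate in the ergodic theorem by treating the realized cycle as a parameter. Let $\bar c$ be the mean of $c_1,\dots,c_n$, and let $c^{(n)}$ be the periodic extension of $(c_t-\bar c)_{t=1}^n$. Let $Q_n$ be the law of a uniformly random shift of $c^{(n)}$. Then $\theta_n=(a,\nu,Q_n)$ is a random structure. By the ergodic theorem, almost surely,
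$$\theta_n\to\theta\qquad\text{and}\qquad|\theta_n|\to|\theta| . \tag{A.3}$$

**Lemma A.4.** *Let $\Omega_n$ be the event that, for every $h\in\mathcal H$,*
$$\Big|\frac1n\sum_{t=1}^nh(T^t\hat y)-E_{\theta_n}h(y)\Big|\le\frac1K,\qquad\Big|\frac1n\sum_{t=1}^n(c_t-\bar c)h(T^t\hat y)-E_{\theta_n}[c_0h(y)]\Big|\le\frac1K .$$
*Then $P(\Omega_n^c)=O(K^5n^{-1/4})$.*

*Proof.* Let $\omega_t$ stand for either $1$ or $c_t-\bar c$, so that $E\|\omega\|_n^2\le C$. By (7), each $h\in\mathcal H$ is bounded by $K^2$ and satisfies
$$|h(y)-h(y')|\le2K^2\min\Big\{1,\sum_{|j|\le K}|y_j-y_j'|\Big\}.$$
We make three replacements in $n^{-1}\sum_t\omega_th(T^t\hat y)$.

First replace $\hat y$ by $y$. By (A.2), and counting the $O(K)$ dates at the ends of the sample,
$$E\,n^{-1}\sum_t\big[h(T^t\hat y)-h(T^ty)\big]^2\le CK^5n^{-1/2}.$$
By the Cauchy–Schwarz inequality the $L^1$ error is at most $CK^{5/2}n^{-1/4}$.

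Second, replace $n^{-1}\sum_t\omega_th(T^ty)$ by its conditional mean given $c$. As a function of $\varepsilon_i$, this average is Lipschitz with constant
$$L_i=2K^2n^{-1}\sum_t|\omega_t|\sum_{|j|\le K}|a_{t+j-i}| .$$
The Efron–Stein inequality bounds its conditional variance by $\sigma^2\sum_iL_i^2$. By Young's convolution inequality this is at most $CK^6n^{-1}\|\omega\|_n^2$. The $L^1$ error is at most $CK^3n^{-1/2}$.

Third, replace $\Delta^qc$ by $\Delta^qc^{(n)}$ inside the conditional mean. At most $2K+q$ summands change, so the $L^1$ error is at most $CK^{5/2}n^{-1/2}$. By stationarity of $u$, the result is exactly $E_{\theta_n}h(y)$ or $E_{\theta_n}[c_0h(y)]$, according to the choice of $\omega$.

The total $L^1$ error is $O(K^3n^{-1/4})$. Markov's inequality at level $1/K$, summed over at most $4K$ cases, completes the proof. ∎

### A.2 Main Results

*Proof of Theorem 1.* **Part (a).** Apply Lemma 1 to both structures, with the smaller value of $s_1$. Its first part gives $\int_0^s\psi=\int_0^s\tilde\psi$. Thus $\psi=\tilde\psi$ on $(-s_1,s_1)$, and $\tilde\sigma^2=\sigma^2$.

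Fix a finitely supported $v$ and an even integer $r\ge2$. By Marcinkiewicz's theorem, $\psi$ is not a polynomial on $(-s_1,s_1)$. Hence some $\zeta\in C_c^\infty(-s_1,s_1)$ has $\int\psi\,\zeta^{(r+1)}\ne0$. The function
$$G(b)=\int\psi(s+b)\zeta'(s)\,ds=\int\psi(s)\zeta'(s-b)\,ds$$
is smooth near zero, and $G^{(r)}(0)\ne0$.

The right side of (6) is the same for both structures. Multiply it by $\zeta'(s)$ and integrate. Since $\int\zeta'=0$, for small $\tau$ we obtain
$$\sum_i\big[G(\tau(Av)_i)-G(0)\big]=\sum_i\big[G(\tau(\tilde Av)_i)-G(0)\big].$$
Both $Av$ and $\tilde Av$ are summable, so we may differentiate termwise $r$ times at $\tau=0$. This gives $\|Av\|_r=\|\tilde Av\|_r$ for every even $r$.

Taking $r=2$ and $v$ a coordinate vector shows that $\|a\|_2=\|\tilde a\|_2$. Letting $r\to\infty$ shows that $\|Av\|_\infty=\|\tilde Av\|_\infty$, and this extends by continuity to $v\in\ell^1$. With $v=a$ it reads
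$$\max_i\Big|\sum_j\tilde a_ja_{i+j}\Big|=\max_i\Big|\sum_ja_ja_{i+j}\Big|=\|a\|_2\|\tilde a\|_2 .$$
Equality in the Cauchy–Schwarz inequality makes $\tilde a$ a shift of $\pm a$. The sign is positive because both sequences sum to one. The shift is a delay because $a_0\ne0$ and $\tilde a$ vanishes at negative indices.

It follows that $u$ and $\tilde u$ have the same autocovariances. By (3), so do $\Delta^qc$ and $\Delta^q\tilde c$. By Lemma A.1, so do $c$ and $\tilde c-\tilde c_\infty$. The invariant variable $\tilde c_\infty$ is uncorrelated with $\tilde u$ and $\Delta^q\tilde c$, so the Wiener filters agree.

**Part (b).** Redating the shocks of $\tilde\theta$, we may assume $\tilde a=a$. So far $\tilde\phi=\phi$ is known only near zero. Define
$$P_{M,N}(s)=\prod_i\phi\big(s(Ak^{M,N})_i\big),$$
and define $\tilde P_{M,N}$ in the same way from $\tilde\phi$. By (5),
$$P_{M,N}(s)\,\chi(sk^{M,N})=\tilde P_{M,N}(s)\,\tilde\chi(sk^{M,N}). \tag{A.4}$$
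For fixed $s$, Lemma A.1 shows that both cycle factors tend to one as $M\to\infty$, uniformly in $N$.

Let $k^{M,\infty}$ be the window whose plateau is $[0,\infty)$. Let $\mathcal N$ be the countable set consisting of $1$ and all nonzero values $(Ak^{M,N})_i$ with $N\le\infty$. By Assumption 2 and Baire's theorem,
$$\mathcal S=\{s:\phi(s\alpha)\ne0\text{ for all }\alpha\in\mathcal N\}$$
is a dense $G_\delta$ set. For $s\in\mathcal S$, the absolutely convergent products $P_{M,N}(s)$ are nonzero. Then (A.4) gives $\tilde\phi(s(Ak^{M,0})_0)\ne0$ for large $M$. Since $(Ak^{M,0})_0\to1$, the set where $\tilde\phi\neq0$ is also dense. So the corresponding set $\tilde{\mathcal S}$ is a dense $G_\delta$ as well.

Fix $s\in\mathcal S\cap\tilde{\mathcal S}$ and $M$. For $i\ge0$ we have $(Ak^{M,N+1})_{i+1}=(Ak^{M,N})_i$. Therefore
$$\frac{P_{M,N+1}(s)}{P_{M,N}(s)}=\phi\big(s(Ak^{M,N+1})_0\big)\,\frac{\Pi_{N+1}}{\Pi_N},\qquad \Pi_N:=\prod_{i<0}\phi\big(s(Ak^{M,N})_i\big).$$
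The sequence $((Ak^{M,\infty})_i)_{i<0}$ is summable, and
$$\sum_{i<0}\big|(Ak^{M,N})_i-(Ak^{M,\infty})_i\big|\le\sum_{j>N}j|a_j|\to0 .$$
Hence $\Pi_N\to\Pi_\infty\ne0$, and $P_{M,N+1}(s)/P_{M,N}(s)\to\phi(s)$ as $N\to\infty$. Likewise the ratio for $\tilde P$ tends to $\tilde\phi(s)$.

By (A.4), $\tilde P_{M,N}(s)/P_{M,N}(s)\to1$ uniformly in $N$ as $M\to\infty$. Letting first $N$ and then $M$ tend to infinity gives $\tilde\phi(s)/\phi(s)=1$. By density and continuity, $\tilde\nu=\nu$.

Finally, fix $w$. By Baire's theorem, $\prod_i\phi(s(Aw)_i)\ne0$ for a dense set of $s$. For these $s$, (5) gives $\chi(sw)=\tilde\chi(sw)$, and continuity extends this to $s=1$. So $\Delta^qc$ and $\Delta^q\tilde c$ have the same law. By Lemma A.1, so do $c$ and $\tilde c-\tilde c_\infty$.

**Part (c).** The trigonometric polynomial $1-4^{-q}|1-\mathrm e^{\mathbf i\omega}|^{2q}$ is even and nonnegative. By Fejér–Riesz factorization it equals $|b(\mathrm e^{\mathbf i\omega})|^2$ for a real polynomial $b$ with $b(1)=1$ and $b(0)\ne0$. Let $u'$ be an independent copy of $u$, and set
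$$\tilde u_t=b(\mathbb L)u_t,\qquad\tilde c_t=c_t+2^{-q}(u_t'-\mu).$$
This structure satisfies Assumptions 1 and 2. In particular $\tilde c$ is ergodic, because an ergodic process and an independent i.i.d. sequence are jointly ergodic.

The process $\tilde u+2^{-q}\Delta^qu'$ is Gaussian and independent of $c$. It has the same mean and spectral density as $u$. Hence $\tilde y$ has the law of $y$. With $\gamma_u$ the autocovariance function of $u$, however,
$$\operatorname{Cov}(\tilde c_0,\tilde y_h)-\operatorname{Cov}(c_0,y_h)=4^{-q}\Delta^q\gamma_u(h).$$
This is not identically zero, since $\gamma_u$ is summable and nonzero. The covariances on the left are unchanged when each cycle is replaced by its conditional expectation or its linear projection. Both filters therefore differ between the structures, as functions of $y$.

By (4), a filter attaining both bounds would approach both conditional expectations in mean square. This contradicts their fixed positive distance. ∎

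*Proof of Theorem 3.* **Step 1: a consequence of identification.** Let $\vartheta_n$ be structures of bounded size with $E_{\vartheta_n}g_l(y)\to E_\theta g_l(y)$ for every $l$. We claim that
$$\liminf_n|\vartheta_n|\ge|\theta|\qquad\text{and}\qquad V(g_l,\vartheta_n)\to V(g_l,\theta)\ \text{ for every }l. \tag{A.5}$$
By Lemma A.2 it suffices to examine a subsequential limit $\tilde\theta$. This limit gives $y$ the same law as $\theta$, so Theorem 1(a) and (b) apply.

A delay cannot decrease $\sum j|a_j|$. Also $\tilde\nu=\nu$ and $E\tilde c_0^2=Ec_0^2+E\tilde c_\infty^2$. Thus $|\tilde\theta|\ge|\theta|$.

Next, $(\tilde y,\tilde c-\tilde c_\infty)$ has the law of $(y,c)$, so
$$V(g_l,\tilde\theta)=V(g_l,\theta)-2E[\tilde c_\infty g_l(\tilde y)].$$
The variable $\tilde c_\infty$ is shift invariant with mean zero. The process $\tilde y$ is ergodic because $y$ is. Therefore
$$E[\tilde c_\infty g_l(\tilde y)]=\lim_{M\to\infty}E\Big[\tilde c_\infty\frac1M\sum_{t=1}^Mg_l(T^t\tilde y)\Big]=0,$$
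which proves (A.5).

**Step 2: the loss in probability.** By Lemma A.4 and the Borel–Cantelli lemma, every subsequence has a further subsequence along which $\Omega_n$ holds eventually, almost surely. Work along it, at an outcome where (A.3) also holds.

On $\Omega_n$ the structure $\theta_n$ is compatible, so $\hat B\le|\theta_n|$. Every $\vartheta_n\in\hat\Theta$ satisfies $|E_{\vartheta_n}g_l-E_{\theta_n}g_l|\le2/K$ for $l\le K$. By (A.3) and Lemma A.2, the conclusion (A.5) thus applies to every sequence chosen from $\hat\Theta$.

Choosing structures of smallest size shows that $\hat B\to|\theta|$. Hence $\theta_n\in\hat\Theta$ eventually. For each fixed $l$, the definition of $\hat g$ and (A.5) now give
$$V(\hat g,\theta_n)\le\max_{\vartheta\in\hat\Theta}V(\hat g,\vartheta)\le\max_{\vartheta\in\hat\Theta}V(g_l,\vartheta)\to V(g_l,\theta).$$
On $\Omega_n$, expanding the square yields
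$$\|\hat c-(c-\bar c)\|_n^2\le\|c-\bar c\|_n^2+V(\hat g,\theta_n)+3/K .$$
Since $\bar c\to0$ and $\|c\|_n^2\to Ec_0^2$, we obtain $\limsup\|\hat c-c\|_n^2\le E(g_l(y)-c_0)^2$. The infimum over $l$ is $R^*$, by density. Thus $(\|\hat c-c\|_n^2-R^*)_+\to0$ in probability along the full sequence.

**Step 3: uniform integrability.** Work on $\Omega_n$ and take any $\vartheta\in\hat\Theta$. Comparison with $g_1=0$ gives $V(\hat g,\vartheta)\le0$. By the Cauchy–Schwarz inequality,
$$E_\vartheta\hat g^2\le4E_\vartheta c_0^2\le4(\hat B+1).$$
Compatibility then gives $\|\hat c\|_n^2\le4|\theta_n|+5\le C+4\|c\|_n^2$.

Outside $\Omega_n$ we have $\|\hat c\|_n^2\le K^2$, and $K^2P(\Omega_n^c)\to0$. The averages $\|c\|_n^2$ are uniformly integrable, so the losses are too. Together with Step 2 this proves the theorem. ∎

*Proof of Theorem 2.* **Part (a).** In the model of Section 2, and with $q$ in place of $\hat q$, the algorithm uses only $y$. Combining (4) with Theorem 3 gives both limits.

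**Part (b).** Put $N=\lfloor\sqrt n\rfloor$ and divide the sample into consecutive blocks of length $N$. Report zero on the first block and on any incomplete final block. These dates contribute $o(1)$ to the risk.

Estimate $q$ from the first block. All outputs below are bounded by $K$, so by Lemma A.3 we may again use the true $q$.

When one of the remaining $J$ blocks ends, run Steps 2 and 3 of Algorithm 1 on that block alone, obtaining values $\check c_t$. Let $\mathcal T$ be the union of these blocks, and write $\|z\|_{\mathcal T}^2=n^{-1}\sum_{t\in\mathcal T}Ez_t^2$. Part (a) and stationarity give $\|\check c-c^*\|_{\mathcal T}\to0$.

As experts take those $g_l$, $l\le K$, that depend only on coordinates $j\le0$. Expert $l$ reports $g_{l,t}=g_l(T^ty)$, which is observable at every date $t\in\mathcal T$ once $N>K+q$. Treat each block as one round. The loss in a round is the mean squared distance from $\check c$ on that block, divided by $4K^2$.

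Let $\hat c_t^{\,\circ}$ be the exponentially weighted average of the $g_{l,t}$. Its weights use only completed blocks, so it is a real-time filter. For each fixed expert, the regret bound gives
$$\|\hat c^{\,\circ}-\check c\|_{\mathcal T}^2\le\|g_{l,\cdot}-\check c\|_{\mathcal T}^2+\frac{4K^2N}{n}\sqrt{\frac J2\log K}.$$
The last term tends to zero because $J\asymp N\asymp\sqrt n$. By the triangle inequality,
$$\limsup_n\|\hat c^{\,\circ}-c^*\|_{\mathcal T}^2\le E(g_l(y)-c_0^*)^2 .$$
Adding $R^*$ and using orthogonality gives $\limsup E\|\hat c^{\,\circ}-c\|_n^2\le E(g_l(y)-c_0)^2$. These $g_l$ are dense among the square integrable functions of $(y_j)_{j\le0}$, so the infimum of the right side is $R^\circ$. Since $R^\circ$ is also a lower bound, the result follows. ∎

*Proof of Corollary 2.* By the selection rule and the triangle inequality,
$$\|\hat c^{\,\mathrm{bHP}}-c^*\|_n\le\|\tilde c-c^*\|_n+2\|\hat c-c^*\|_n .$$
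Take $L^2$ norms, apply (4), and note that $z\mapsto(R^*+z^2)^{1/2}$ is increasing and 1-Lipschitz on $[0,\infty)$. The claim follows with $\delta_n=2(E\|\hat c-c^*\|_n^2)^{1/2}$. ∎

*Proof of Theorem 4.* **Part (a).** Constants in this part depend only on $(q,r,C_0)$. Put $\alpha(h)=\sum_ja_ja_{j+h}$. Then $\gamma_u=\sigma^2\alpha$, $\sum_h\alpha(h)=1$ and $\sum_h\gamma_y(h)=\sigma^2$.

By independence, the population cumulant $W(h)$ of $(y_0,y_h,Z_0,\dots,Z_0)$ is the sum of a trend part and a cycle part. The trend part is
$$\kappa\sum_{j\ge0}a_ja_{j+h}\Big(\sum_{|l|\le p}a_{j+l}\Big)^{r-2}.$$
The inner sum is $1+O(\mathrm e^{-p/C})$ for $j\le p$, and the terms with $j>p$ total $O(\mathrm e^{-p/C})$.

The cycle enters $Z_0$ only through $\Delta^{q-1}c_p-\Delta^{q-1}c_{-p-1}$. The cycle part is thus a sum of boundedly many cumulants of $c$, each with a range of dates at least $p-q$. Hence, uniformly in $h$,
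$$W(h)=\kappa\,\alpha(h)+O(\mathrm e^{-p/C}). \tag{A.6}$$

The cumulants of $y$ up to order $2r$ decay geometrically in the range of their dates. Consider a product $y_{t+j_1}\cdots y_{t+j_m}$ with $m\le r$ and all $|j_i|\le2p$. Its autocovariances are bounded. By the moment–cumulant formula they are at most $C\mathrm e^{-(\tau-4p)/C}$ at lags $\tau>4p$. Its sample mean therefore has variance at most $Cp/n$.

There are $O(p^r)$ such products. With probability $1-O(1/p)$, all their sample means lie within $p^{r/2+1}n^{-1/2}$ of their expectations. Work on this event, and write $\epsilon_n$ for any quantity bounded in absolute value by $p^Cn^{-1/2}$. Multilinearity of sample cumulants and (A.6) give
$$\bar y=\mu+\epsilon_n,\qquad\hat\gamma_y(h)=\gamma_y(h)+\epsilon_n,\qquad\hat W(h)=\kappa\,\alpha(h)+\epsilon_n . \tag{A.7}$$
Since $|\kappa|\le C$ and $n\kappa^2$ exceeds a large power of $p$, it follows that $\hat\gamma_u(h)=\gamma_u(h)+\epsilon_n/\kappa$.

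Let $\gamma_{cy}(h)=\operatorname{Cov}(c_0,y_h)$. Then
$$(\gamma_y-\gamma_u)(h)=\operatorname{Cov}(\Delta^qc_0,y_h)=\sum_{i=0}^q(-1)^i\binom qi\gamma_{cy}(h+i).$$
All these sequences decay geometrically, so summing $q$ times gives
$$\gamma_{cy}(h)=\sum_{j\ge0}\binom{j+q-1}{q-1}(\gamma_y-\gamma_u)(h+j).$$
Hence $\hat\gamma_{cy}(h)=\gamma_{cy}(h)+\epsilon_n/\kappa$ for $|h|\le p$.

Write $c_t^W=\sum_j\beta_j(y_{t+j}-\mu)$, where $\sum_j\gamma_y(h-j)\beta_j=\gamma_{cy}(h)$ for all $h$. The Fourier series of $\gamma_y$ and $\gamma_{cy}$ are analytic and uniformly bounded in a fixed strip. The former is bounded away from zero on the real line, and so also in a smaller fixed strip. Therefore $|\beta_j|\le C\mathrm e^{-|j|/C}$.

The vector $(\beta_j)_{|j|\le p}$ thus solves the population equations of Step 3 up to an error $O(\mathrm e^{-p/C})$. The matrix of these equations has eigenvalues at least $2\pi/C_0$, and its estimate differs from it by $\epsilon_n$ in operator norm. Consequently $\hat\beta_j=\beta_j+\epsilon_n/\kappa$. At the dates of Step 1,
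$$|\hat c_t^W-c_t^W|\le\Big|\frac{\epsilon_n}\kappa\Big|\Big(1+\sum_{|j|\le p}|y_{t+j}-\mu|\Big)+\sum_{|j|>p}|\beta_j|\,|y_{t+j}-\mu| .$$
The parenthesis has second moment $O(p^2)$, and the last sum has second moment $O(\mathrm e^{-p/C})$. The remaining dates contribute $O(p/n)$ to the expected squared error. Markov's inequality proves (a).

**Part (b).** Let $\varphi$ be the standard normal density. Choose a smooth compactly supported $H$ with $\int z^jH\varphi=0$ for $0\le j<r$ and $\int z^rH\varphi=1$. For $|\kappa|\le\kappa_0:=1/(2\|H\|_\infty)$, the density $\varphi(1+\kappa H)$ has mean zero, variance one and $r$th cumulant $\kappa$. Let $\varepsilon_t$ have this density. Let $v_t$ be independent standard Gaussian white noise, and put $X_t=(\varepsilon_t,v_t)'$.

Let $\mathsf R$ be the rotation through a small angle $\delta>0$, with $\mathsf s=\sin\delta$ and $\mathsf c=\cos\delta$. Put $\mathsf D=\operatorname{diag}(1,\mathbb L)$, and define
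$$X^\delta=\mathsf R\mathsf D\mathsf R^{-1}X,\qquad y_t^\delta=X^\delta_{1t}+\Delta X^\delta_{2t}.$$
Since $\mathsf R\mathsf D\mathsf R^{-1}=I-(-\mathsf s,\mathsf c)'(-\mathsf s,\mathsf c)\Delta$, we have
$$y_t^\delta=\big[1+\mathsf s\Delta(\mathsf c\Delta-\mathsf s)\big]\varepsilon_t+\Delta\,b_\delta(\mathbb L)v_t,\qquad b_\delta(\mathbb L)=\mathsf s(\mathsf s+\mathsf c)+\mathsf c^2\mathbb L .$$
This is a structure with cycle $b_\delta(\mathbb L)v_t$. The process $X^\delta$ is serially uncorrelated with identity covariance. So $y^\delta$ has spectral density $(1+|1-\mathrm e^{\mathbf i\omega}|^2)/(2\pi)$ for every $\delta$. Assumptions 1 and 3 hold, with a fixed $C_0$, for all small $\delta\ge0$.

*The two laws are close.* The squared Hellinger distance between the laws of $X_t$ and $\mathsf R^{\pm1}X_t$ is at most
$$C\kappa^2\iint\big[H(z_1)-H((\mathsf R^{\mp1}z)_1)\big]^2\varphi(z_1)\varphi(z_2)\,dz\le C\kappa^2\delta^2 .$$
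Over $O(n)$ dates, either rotation therefore changes the law of $X$ by at most $C\sqrt n|\kappa|\delta$ in total variation. The map $\mathsf D$ preserves the law of $X$. Compare $\mathsf R\mathsf D\mathsf R^{-1}X$ with $\mathsf R\mathsf DX$, and the latter with $\mathsf DX$. This shows that the laws of $y^\delta$ and $y^0$ on the dates $[-n,2n]$ are within $C\sqrt n|\kappa|\delta$ in total variation. Choose
$$\delta=\delta_0\min\{1,1/(\sqrt n|\kappa|)\},$$
with $\delta_0$ so small that this distance is at most $1/10$.

*The two filters are separated.* We have $|b_\delta(\mathrm e^{\mathbf i\omega})|^2=1+2\delta\cos\omega+O(\delta^2)$. Applied to the same series $y^0$, the two Wiener filters differ by a process with variance
$$\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|1-\mathrm e^{\mathbf i\omega}|^2\big(|b_\delta(\mathrm e^{\mathbf i\omega})|^2-1\big)^2}{1+|1-\mathrm e^{\mathbf i\omega}|^2}\,d\omega\ge2\eta_1\delta^2$$
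for some $\eta_1>0$, if $\delta_0$ is small. This difference is a linear process in $X$ whose coefficients have $\ell^1$ norm $O(\delta)$. Its sample mean square therefore has variance $O(\delta^4/n)$.

Let $c^{[0]}$ and $c^{[\delta]}$ be the two filters truncated at $n$ leads and lags. The truncation errors are exponentially small in $L^2$, whereas $\delta\ge n^{-1/2}/C$. Write $P_0$ and $P_\delta$ for the two laws of $y$. For large $n$,
$$P_0\big\{\|c^{[\delta]}-c^{[0]}\|_n^2\ge\eta_1\delta^2\big\}\ge9/10 .$$
On this event, at least one of the events
$$\mathcal E_j=\big\{\|\tilde c-c^{[j]}\|_n^2\ge\eta_1\delta^2/4\big\},\qquad j\in\{0,\delta\},$$
occurs. Both depend only on the dates $[-n,2n]$. Hence $P_0(\mathcal E_0)+P_\delta(\mathcal E_\delta)\ge8/10$, and one of the two probabilities is at least $2/5$. Removing the truncation proves (b) with $\eta=\eta_1/8$. ∎
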